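\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\title[An extension theorem for subshifts over amenable groups]{An extension theorem for conjugacies of aperiodic subshifts over amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main-result}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\La}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
We determine when a conjugacy between strongly aperiodic subsystems of a strongly irreducible shift of finite type extends to an automorphism. Over any countably infinite amenable group, it extends if and only if it is homotopic, in the sense of Poirier and Salo, to the restriction of an automorphism. In a full shift, or any contractible shift of finite type, it therefore always extends. This carries the aperiodic case of the Boyle--Krieger extension theorem from $\Z$ to all such groups. The homotopy condition is vacuous for $\Z$, but we show that it is a real obstruction for $\Z^d$ whenever $d\geq2$.
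\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{extension problem}. Let $Y$ be a shift of finite type (SFT) over a countable group $G$. Which conjugacies between subsystems of $Y$ are restrictions of automorphisms of $Y$? Put differently, in how many inequivalent ways does a given subshift embed into $Y$?

For $G=\Z$ the problem grew out of a question of Williams about permutations of fixed points (see \cite{BLR}). Boyle and Krieger \cite[Theorem~1.5]{BK} reduced it, for mixing $Y$, to a problem about finitely many periodic points. In particular, conjugacies between subsystems without periodic points always extend. Their theorem is the uniqueness counterpart of Krieger's embedding theorem \cite{Kr}, and it is a basic tool in the flow equivalence theory of sofic shifts \cite{BCE}.

Beyond $\Z$, the existence of embeddings has been studied by Lightwood \cite{Li} and Meyerovitch \cite{Me} for $\Z^d$, and by Bland \cite{Bl} for amenable groups. Ward \cite{Wa} found a mixing $\Z^2$ SFT with permutations of periodic points that do not extend. We know of no counterpart of the Boyle--Krieger theorem for infinite subsystems, even of a full shift over $\Z^2$.

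We solve the problem for strongly aperiodic subsystems over every countably infinite amenable group. The answer involves the homotopy of block codes introduced by Poirier and Salo \cite{PS} (Definition~\ref{def:homotopy}). Let $\Aut_0(Y)$ be the group generated by the involutions in $\Aut(Y)$ which are homotopic to the identity.

\begin{main-result}
Let $G$ be a countably infinite amenable group, let $Y$ be a faithful strongly irreducible SFT over $G$, and let $X$ be a strongly aperiodic subshift with $h(X)<h(Y)$.
\begin{enumerate}
\item Every homomorphism $X\to Y$ is homotopic to an embedding.
\item Two embeddings $\phi,\psi:X\to Y$ are homotopic if and only if $\psi=\alpha\phi$ for some $\alpha\in\Aut_0(Y)$.
\end{enumerate}
\end{main-result}

Thus the $\Aut_0(Y)$-orbits of embeddings correspond bijectively to the homotopy classes of homomorphisms. Part (1) is a mild refinement of Bland's embedding theorem, and the new content is part (2). It implies, for instance, that every conjugacy between strongly aperiodic subshifts of $\A^G$ is the restriction of a reversible cellular automaton on the same alphabet $\A$, however close their entropy is to $\log|\A|$ (Corollary~\ref{cor:extension}).

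Homotopy plays no role over $\Z$, where any two homomorphisms from $X$ into a mixing SFT are homotopic \cite{PS}. It cannot be left out in general. For each $d\geq 2$ we give a strongly irreducible $\Z^d$ SFT with two conjugate subsystems, both minimal, strongly aperiodic and of zero entropy, such that no automorphism maps one onto the other (Theorem~\ref{thm:knot}).

Some hypothesis on periodic points is also needed, already for $\Z$ \cite{KRW}. Over $\Z^d$ we can drop it if the extension is only required to commute with a subgroup of finite index (Theorem~\ref{thm:periodic}).

The proof has two parts. Call a homotopy an \emph{isotopy} if the point of $X$ can be recovered throughout it. We first show that every isotopy is induced by a product of involutions of $Y$. We then convert homotopies into isotopies: we compress $\phi(x)$ into the interiors of large tiles, run the homotopy outside those interiors, and decompress to $\psi(x)$. Passing through an auxiliary embedding is an idea of \cite{BK}. Writing data on tiles over a background homomorphism comes from \cite{Li,Bl}. Here the data must remain readable when an arbitrary, unknown set of tiles has been rewritten, so that the tiling itself is not visible. An error-correcting code takes care of this.

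Section 2 collects definitions and the results we quote. Section 3 contains the two parts of the proof, the main theorem with its consequences, and the example. Section 4 describes what remains open.

\section{Preliminaries}

Throughout, $G$ is a countably infinite amenable group with identity $e$. We fix an increasing F\o lner sequence $(F_n)$ of symmetric sets whose union is $G$. See \cite{KL} for background.

\subsection{Subshifts}

For a finite alphabet $\A$, the group acts on $\A^G$ by $(\sigma^gx)(h)=x(hg)$. A \emph{subshift} is a nonempty closed invariant set $X\subset\A^G$. It is \emph{faithful} if the action on it is faithful, and \emph{strongly aperiodic} if the action is free. We write $\La_F(X)=\{x|_F:x\in X\}$, and we identify a pattern on $F$ with its translate on $Fg$. The entropy of $X$ is
\[
h(X)=\lim_n\frac{\log|\La_{F_n}(X)|}{|F_n|}.
\]

A \emph{homomorphism} is a continuous equivariant map between subshifts, and an \emph{embedding} is an injective homomorphism. Every homomorphism $f$ has a finite \emph{memory set} $E$, meaning that $f(x)(g)$ is obtained from $x|_{Eg}$ by a fixed local rule.

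A subshift $Y$ is an \emph{SFT with window $K$}, where $K$ is finite, if it contains every configuration whose patterns on all the sets $Kg$ belong to $\La_K(Y)$. A subshift $Y$ is \emph{strongly irreducible with parameter $K$}, where $K$ is finite and contains $e$, if for all $y,y'\in Y$ and all finite $F$, some point of $Y$ equals $y$ on $F$ and $y'$ off $KF$. Both properties persist when $K$ is enlarged. A proper subshift of a strongly irreducible SFT has strictly smaller entropy \cite[Proposition~3.4]{BM}.

A set $C\subset G$ is \emph{$L$-separated} if the sets $Lc$, $c\in C$, are pairwise disjoint.

\begin{lemma}\label{lem:color}
If $X$ is strongly aperiodic and $L$ is finite, then there is a homomorphism $\kappa:X\to\{1,\dots,n\}^G$, for some $n$, such that every color class of every $\kappa(x)$ is $L$-separated.
\end{lemma}

\begin{proof}
By freeness and compactness, $X$ has a clopen partition $U_1,\dots,U_n$ with $\sigma^gU_j\cap U_j=\varnothing$ for all $g\in L^{-1}L\setminus\{e\}$. Put $\kappa(x)(g)=j$ when $\sigma^gx\in U_j$.
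\end{proof}

\subsection{Homotopy}

Let $I=\{0,1\}^G$, with constant points $\zero$ and $\one$.

\begin{definition}[Homotopy and isotopy]\label{def:homotopy}
A \emph{homotopy} from $f_0:X\to Y$ to $f_1:X\to Y$ is a homomorphism $H:I\times X\to Y$ with $H(\zero,x)=f_0(x)$ and $H(\one,x)=f_1(x)$ \cite{PS}. We call two homomorphisms \emph{homotopic} if they are joined by a finite chain of homotopies. A homotopy $H$ is an \emph{isotopy} if $H(t,x)=H(t',x')$ implies $x=x'$.
\end{definition}

Being homotopic is an equivalence relation, and it is preserved by composition with homomorphisms on either side. In particular, every element of $\Aut_0(Y)$ is homotopic to the identity.

A subshift $Y$ is \emph{contractible} if there is a homotopy between the two projections $Y\times Y\to Y$. In that case $Y$ is strongly irreducible, and any two homomorphisms $X\to Y$ are homotopic. Full shifts, SFTs with a safe symbol, and mixing SFTs over $\Z$ are contractible \cite{PS}.

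\subsection{Quasi-tilings, comparison and markers}

We quote three results. The first is due to Downarowicz and Huczek \cite[Lemma~3.4]{DH}, in the form given in \cite[Theorem~2.25]{Bl}.

\begin{theorem}\label{thm:tiling}
Let $X$ be strongly aperiodic, let $0<\varepsilon<1/3$, and let $r\in\mathbb N$ satisfy $(1-\varepsilon/2)^r<\varepsilon$. Let $L$ be finite and let $n_0\in\mathbb N$. There are shapes $S_1,\dots,S_r\in\{F_n:n>n_0\}$ and a homomorphism $x\mapsto\tau$ from $X$ to $\{0,1,\dots,r\}^G$ with the following properties, where $C=\{c:\tau(c)\neq0\}$.
\begin{enumerate}
\item The set $C$ is $L$-separated.
\item The union of the tiles $S_{\tau(c)}c$, $c\in C$, has lower Banach density at least $1-\varepsilon$.
\item There are pairwise disjoint sets $T_c\subset S_{\tau(c)}c$, determined from $\tau$ by a local rule, with $|T_c|>(1-\varepsilon)|S_{\tau(c)}|$.
\end{enumerate}
\end{theorem}

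The second is the theorem of Glasner and Liu \cite{GL} that all amenable groups have the comparison property. Downarowicz and Zhang \cite{DZ} had proved it for groups of locally subexponential growth, including $\Z^d$.

\begin{theorem}\label{thm:comparison}
Let $U,V$ be clopen subsets of a subshift over $G$, with $\mu(U)<\mu(V)$ for every invariant probability measure $\mu$. Then there are a finite clopen partition $U=\bigsqcup_kU_k$ and elements $g_k\in G$ such that the sets $\sigma^{g_k}U_k$ are pairwise disjoint subsets of $V$.
\end{theorem}

The third combines \cite[Lemma~3.2, Theorems~3.3 and~3.5]{Bl}. The comparison hypothesis made there holds by \cite{GL}.

\begin{theorem}\label{thm:marker}
Every faithful strongly irreducible SFT is conjugate to one, $Y$, with the following property. Let $Z\subset Y$ be a subshift and let $h(Z)\leq a<h(Y)$. Then there are a strongly irreducible subshift $Y_0$ with $Z\subset Y_0\subset Y$ and $h(Y_0)>a$, a finite set $M$, and points $y_0\in Y_0$ and $y_*\in Y$ which agree off $M$, such that the pattern $m=y_*|_M$ occurs in no point of $Y_0$ and occurs in $y_*$ only at $e$.
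\end{theorem}

\section{Theorems}

\subsection{Extending isotopies}

The involutions in the next proof are a variant of the classical marker automorphisms \cite{BLR}. They are controlled by a decoded configuration, which they leave unchanged.

\begin{theorem}\label{thm:isotopy}
Let $X$ be strongly aperiodic and let $Y$ be an SFT. If there is an isotopy from $\phi:X\to Y$ to $\psi:X\to Y$, then $\psi=\alpha\phi$ for some $\alpha\in\Aut_0(Y)$.
\end{theorem}

\begin{proof}
Write $X\subset\B^G$ and $Y\subset\A^G$, and let $H$ be the isotopy. The map $H(t,x)\mapsto x$ is well defined on the image of $H$. It is equivariant, and it is continuous by compactness. Extend its local rule arbitrarily to get a homomorphism $\Delta:\A^G\to\B^G$ with $\Delta H(t,x)=x$. Choose a finite symmetric set $E\ni e$ which is a memory set for $H$ and $\Delta$ and a window for $Y$.

Take $\kappa$ from Lemma~\ref{lem:color} with $L=E^2$. For $0\leq j\leq n$, let $t_j(x)\in I$ be the indicator of $\{g:\kappa(x)(g)\leq j\}$, and put $\phi_j(x)=H(t_j(x),x)$. Then $\phi_0=\phi$ and $\phi_n=\psi$. It suffices to find, for each fixed $j\geq1$, an involution $\alpha$ homotopic to the identity with $\alpha\phi_{j-1}=\phi_j$.

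Let $C(x)$ be the $j$th color class of $\kappa(x)$. The points $\phi_{j-1}(x)$ and $\phi_j(x)$ agree off $EC(x)$. Let $V_0$ be a memory set for $\kappa$. Choose a finite $V\supset V_0E^4$ such that $x|_V$ determines both $\phi_{j-1}(x)$ and $\phi_j(x)$ on $E^3$.

Fix $y\in Y$. Call $c\in G$ a \emph{candidate} if there is a \emph{witness} $x\in X$ which agrees with $\Delta y$ on $Vc$ and has $c\in C(x)$. Suppose that $c,c'$ are candidates with $c'\in E^4c$. Their witnesses $x,x'$ agree on $V_0c'\subset Vc\cap Vc'$. Hence $c'\in C(x)$, and so $c'=c$. Thus
\begin{equation}\label{eq:apart}
E^3c\cap Ec'=\varnothing\quad\text{for distinct candidates }c,c'.
\end{equation}
For a candidate $c$ with witness $x$, put
\[
u_c=\phi_{j-1}(x)|_{E^3c},\qquad v_c=\phi_j(x)|_{E^3c}.
\]
These patterns do not depend on the witness, and they agree off $Ec$. Call $c$ \emph{active} if $y|_{E^3c}\in\{u_c,v_c\}$. For $t\in I$, obtain $\alpha_ty$ from $y$ by exchanging $u_c$ and $v_c$ at every active $c$ with $t(c)=1$. An exchange at $c$ alters only $Ec$, so by \eqref{eq:apart} the exchanges do not interfere. The map $(t,y)\mapsto\alpha_ty$ is given by a local rule.

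We claim that $\alpha_ty\in Y$ and $\Delta\alpha_ty=\Delta y$. Consider a set $Eg$ on which $y$ and $\alpha_ty$ differ. It meets $Ec$ for some active $c$, so it lies in $E^3c$. If $x$ is a witness for $c$, then on $Eg$ the points $y$ and $\alpha_ty$ equal $\phi_{j-1}(x)$ and $\phi_j(x)$ in some order. Both patterns are allowed in $Y$, and the local rule of $\Delta$ sends both to $x(g)$. This proves the claim.

Put $\alpha=\alpha_{\one}$. The candidates and the pairs $(u_c,v_c)$ depend only on $\Delta y$, so they are the same for $y$ and $\alpha y$. By \eqref{eq:apart}, the active candidates are the same too. Hence $\alpha^2$ is the identity, and $(t,y)\mapsto\alpha_ty$ is a homotopy from the identity to $\alpha$. Finally, let $y=\phi_{j-1}(x)$. Then $\Delta y=x$, the candidates are the elements of $C(x)$, and all of them are active. Therefore $\alpha y=\phi_j(x)$.
\end{proof}

\subsection{Writing on tiles}

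The next theorem writes a point $x$ into a background point $z$. The parameter $t$ selects the tiles which are written.

\begin{theorem}\label{thm:write}
Let $Y$ be a faithful strongly irreducible SFT, let $Z\subset Y$ be a subshift, and let $X$ be strongly aperiodic. Suppose that $h(X)<h(Y)$ and $h(Z)<h(Y)$. For each finite set $E\ni e$ there is a homomorphism $W:I\times Z\times X\to Y$ such that:
\begin{enumerate}[\upshape(W1)]
\item $W(\zero,z,x)=z$;
\item $W(\one,z,x)=W(\one,z',x')$ implies $x=x'$;
\item if $f:X\to Z$ is a homomorphism with memory set $E$, then
\[
W(t,f(x),x)=W(t',f(x'),x')\quad\text{implies}\quad f(x)=f(x').
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $Y$ has the property in Theorem~\ref{thm:marker}, since a conjugacy of $Y$ only requires us to enlarge $E$. Write $X\subset\B^G$ and $Y\subset\A^G$. Take $Y_0,M,y_0,y_*,m$ from that theorem, with $a=\max\{h(X),h(Z)\}$.

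\emph{Step 1: parameters.}
Let $K\supset M\cup\{e\}$ be a finite symmetric set which is a window for $Y$ and a strong irreducibility parameter for $Y_0$. Put $\eta(u)=-u\log u-(1-u)\log(1-u)$. Choose $\varepsilon>0$ so that $\delta=(2+|K^2|)\varepsilon$ is less than $1/4$ and
\begin{equation}\label{eq:gap}
h(X)+2\varepsilon\log|\B|<h(Y_0)-\eta(2\delta)-2\delta\log|\A|.
\end{equation}
Choose $r$ with $(1-\varepsilon/2)^r<\varepsilon$.

Since $h(Y_0)>0$, some finite set carries at least $r$ patterns of $Y_0$. After a translation, this set misses $K^4$. Strong irreducibility then gives a finite set $N\supset K^3$ and distinct \emph{headers} $p_1,\dots,p_r\in\La_N(Y_0)$, all equal to $y_0$ on $K^3$. Put $J=K^4N$, and choose a finite $L\supset J$ with $|L|\geq2|J|/\varepsilon$.

For a finite set $S$, let $\mathcal C(S)$ be a maximal subset of $\La_S(Y_0)$ whose distinct members differ at more than $2\delta|S|$ sites. By maximality and the usual bound on the size of a Hamming ball,
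\[
|\mathcal C(S)|\geq|\La_S(Y_0)|\,e^{-\eta(2\delta)|S|}\,|\A|^{-2\delta|S|}.
\]
Put $\ell(S)=\lceil2\varepsilon|S|\rceil$. Using \eqref{eq:gap}, choose $n_0$ so that every $S=F_n$ with $n>n_0$ satisfies the following.
\begin{enumerate}[(S1)]
\item $KN\subset S$ and $\ell(S)\leq(1-\varepsilon)|S|$.
\item $|\{g\in S:K^2g\not\subset S\}|\leq\varepsilon|S|$ and $|LJ^{-1}S|\leq2|S|$.
\item There is an injection $\gamma_S:\La_{ES}(X)\times\B^{\ell(S)}\to\mathcal C(S)$.
\end{enumerate}
Apply Theorem~\ref{thm:tiling} with these parameters. Each $x\in X$ now has a tiling $\tau$, centers $C$ and sets $T_c$. When a center $c$ is under discussion, $S$ denotes $S_{\tau(c)}$.

\emph{Step 2: codewords.}
Let $R$ be the set of sites covered by no tile. As in \cite{DZ}, we use comparison to distribute these sites among the tiles. Fix an enumeration of $G$. It orders $T_cc^{-1}$, and hence $T_c$. Let $P_c$ consist of the first $\ell(S)$ elements of $T_c$.

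Let $\mu$ be an invariant probability measure on the subshift of tilings $\tau$ arising from $X$, and put $q_i=\mu\{\tau(e)=i\}$. The density bound gives $\mu\{e\in R\}\leq\varepsilon$, so $\sum_iq_i|S_i|\geq1-\varepsilon$. The sets $P_c$ are disjoint, and therefore
\[
\mu\Big\{e\in\bigcup_cP_c\Big\}=\sum_iq_i\,\ell(S_i)\geq2\varepsilon(1-\varepsilon)>\varepsilon.
\]
Apply Theorem~\ref{thm:comparison} to $U=\{e\in R\}$ and $V=\{e\in\bigcup_cP_c\}$. Setting $\iota(g)=g_kg$ when $\sigma^g\tau\in U_k$ defines an injection $\iota:R\to\bigcup_cP_c$, given by a local rule in $\tau$.

For $c\in C$, let $b_c\in\B^{\ell(S)}$ list the symbols $x(\iota^{-1}g)$ for $g\in P_c$ in order, with a fixed default symbol when $g\notin\iota(R)$. The \emph{codeword} at $c$ is
\[
w_c=\gamma_S(x|_{ESc},b_c),
\]
regarded as a pattern on $Sc$. The tiling and all the codewords together determine $x$: the first components give $x$ off $R$, and the second components give $x$ on $R$.

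\emph{Step 3: where to write.}
Define
\[
Q_c=\{g:K^2g\subset T_c\}\setminus JC,\qquad D_c=K(Q_c\cup Nc).
\]
By (S1), $D_c\subset Sc$. The sets $KD_c=K^2Q_c\cup K^2Nc$ are pairwise disjoint. Indeed, $K^2Q_c\subset T_c$ and $K^2Nc\subset Lc$, while $K^2Q_c$ misses $K^2NC$ because $Q_c$ misses $JC$. Consequently each set $Kg$ meets at most one $D_c$.

If $Jc'$ meets $Sc$, then $Lc'\subset LJ^{-1}Sc$. By separation and (S2), this happens for at most $2|S|/|L|$ centers $c'$. Thus $|Sc\cap JC|\leq\varepsilon|S|$, and
\begin{equation}\label{eq:core}
|Sc\setminus Q_c|\leq\varepsilon|S|+|K^2|\,|Sc\setminus T_c|+\varepsilon|S|\leq\delta|S|.
\end{equation}

\emph{Step 4: the map $W$.}
Let $z\in Z$ and $c\in C$. Use the strong irreducibility of $Y_0$ to insert $w_c|_{Q_c}$ into $z$, and then to insert $p_{\tau(c)}$ on $Nc$. The second insertion leaves $Q_c$ untouched. Hence there is a pattern of $Y_0$ on $K^2D_c$ which equals
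\[
w_c\text{ on }Q_c,\qquad p_{\tau(c)}\text{ on }Nc,\qquad z\text{ on }K^2D_c\setminus D_c.
\]
After translation by $c^{-1}$, only finitely many such sets of requirements arise. Fix one solution for each, and write $z_c$ for the resulting pattern at $c$.

Given $t\in I$, let $C_t=\{c\in C:t(c)=1\}$. Obtain $\hat z$ from $z$ by substituting $z_c$ on $D_c$ for every $c\in C_t$. On each set $Kg$, the configuration $\hat z$ agrees either with $z$ or with a single $z_c$. All its $K$-patterns thus belong to $Y_0$. It follows that $\hat z\in Y$ and that $m$ does not occur in $\hat z$.

Define $y=W(t,z,x)$ by overwriting $\hat z$ with $m$ on $Mc$ for every $c\in C_t$. For such $c$, the pattern $y|_{K^3c}$ is $y_*|_{K^3}$. Every set $Kg$ which meets $Mc$ lies in $K^3c$, so $y\in Y$. All choices were made by local rules, so $W$ is a homomorphism. Property (W1) is clear.

\emph{Step 5: reading.}
An occurrence of $m$ in $y$ must meet $Mc$ for some $c\in C_t$. It then lies within $K^3c$, and by the choice of $y_*$ it is located at $c$. Thus $y$ determines $C_t$. For $c\in C_t$, the header on $(N\setminus K^3)c$ determines $\tau(c)$, and hence $S$. By \eqref{eq:core}, the pattern $y|_{Sc}$ differs from $w_c$ at no more than $\delta|S|$ sites. Only one member of $\mathcal C(S)$ can be this close to $y|_{Sc}$. So $y$ determines $w_c$, with no knowledge of $Q_c$ required.

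If $t=\one$, we have recovered $\tau$ and every codeword. By Step 2 this proves (W2). Now let $t$ be arbitrary and let $z=f(x)$, where $f$ has memory set $E$. For $c\in C_t$, the codeword $w_c$ determines $x|_{ESc}$, and hence $f(x)|_{Sc}$. Outside these tiles, $f(x)$ equals $y$. This proves (W3).
\end{proof}

The image of a homotopy may be all of $Y$, in which case it cannot serve as the background $Z$. We correct this by making the parameter $t$ constant on large cells.

\begin{lemma}\label{lem:slow}
Let $X$ be strongly aperiodic and let $\varepsilon>0$. Any homotopy $H:I\times X\to Y$ can be replaced by one with the same endpoints whose image has entropy at most $h(X)+\varepsilon$.
\end{lemma}

\begin{proof}
Choose a finite $L\ni e$ with $(\log2)/|L|\leq\varepsilon$. Run through the color classes of Lemma~\ref{lem:color} in order, keeping each site which is $L$-separated from all the sites kept earlier. This gives, by a local rule, a maximal $L$-separated set $C(x)$. Enumerate $L^{-1}L$. For $g\in G$, let $c_x(g)=kg$, where $k$ is the first element of $L^{-1}L$ with $kg\in C(x)$. Such an element exists by maximality. Put $\rho(t,x)(g)=t(c_x(g))$.

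Then $H'(t,x)=H(\rho(t,x),x)$ is a homotopy with the same endpoints as $H$. There is a finite set $V\ni e$ such that, for every finite $F$, the pattern $H'(t,x)|_F$ is determined by $x|_{VF}$ and the values of $t$ on a subset of $C(x)\cap VF$ which $x|_{VF}$ determines. That subset has at most $|LVF|/|L|$ elements. Hence the image of $H'$ has at most $|\La_{VF}(X)|\,2^{|LVF|/|L|}$ patterns on $F$. Take $F=F_n$ and let $n\to\infty$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $G$ be a countably infinite amenable group, let $Y$ be a faithful strongly irreducible SFT over $G$, and let $X$ be a strongly aperiodic subshift with $h(X)<h(Y)$.
\begin{enumerate}
\item Every homomorphism $X\to Y$ is homotopic to an embedding.
\item Two embeddings $\phi,\psi:X\to Y$ are homotopic if and only if $\psi=\alpha\phi$ for some $\alpha\in\Aut_0(Y)$.
\end{enumerate}
\end{theorem}

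\begin{proof}
(1) Given $f:X\to Y$, apply Theorem~\ref{thm:write} with $Z=f(X)$. Then $(t,x)\mapsto W(t,f(x),x)$ is a homotopy starting at $f$. Its other endpoint is injective by (W2).

(2) If $\alpha\in\Aut_0(Y)$, then $\alpha\phi$ is homotopic to $\phi$. Conversely, let $\phi=f_0,f_1,\dots,f_k=\psi$ be homomorphisms, with a homotopy $H_j$ from $f_{j-1}$ to $f_j$ for each $j$. By Lemma~\ref{lem:slow}, we may assume that the union $Z$ of the images of the $H_j$ has entropy less than $h(Y)$. Apply Theorem~\ref{thm:write} to $Z$ and a common memory set $E$ of $\phi$ and $\psi$. Put $\theta_j(x)=W(\one,f_j(x),x)$. We have the following isotopies:
\begin{align*}
(t,x)&\mapsto W(t,\phi(x),x)&&\text{from $\phi$ to $\theta_0$},\\
(t,x)&\mapsto W(\one,H_j(t,x),x)&&\text{from $\theta_{j-1}$ to $\theta_j$},\\
(t,x)&\mapsto W(t,\psi(x),x)&&\text{from $\psi$ to $\theta_k$}.
\end{align*}
The first and last are isotopies by (W3) and the injectivity of $\phi$ and $\psi$. The middle ones are isotopies by (W2). By Theorem~\ref{thm:isotopy}, the maps $\phi,\theta_0,\dots,\theta_k,\psi$ all lie in one $\Aut_0(Y)$-orbit.
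\end{proof}

The extension theorem follows, with no hypothesis on entropy.

\begin{corollary}\label{cor:extension}
Let $Y$ be a strongly irreducible SFT, let $X\subset Y$ be a strongly aperiodic subshift, and let $\phi:X\to Y$ be an embedding. Then $\phi$ extends to an automorphism of $Y$ if and only if it is homotopic to $\beta|_X$ for some $\beta\in\Aut(Y)$. If $Y$ is contractible, then $\phi$ always extends.
\end{corollary}

\begin{proof}
If $X=Y$, then $\phi(X)$ has full entropy, so $\phi$ is already an automorphism. Otherwise $h(X)<h(Y)$, and $Y$ is faithful because it contains $X$. If $\phi$ is homotopic to $\beta|_X$, then Theorem~\ref{thm:main} gives $\alpha$ with $\phi=\alpha\beta|_X$. The converse is trivial. For contractible $Y$, take $\beta$ to be the identity.
\end{proof}

We also obtain a relative version of Bland's embedding theorem.

\begin{corollary}
Let $X$ and $Y$ be as in Theorem~\ref{thm:main}, and let $f:X\to Y$ be a homomorphism which is injective on a subshift $X_0\subset X$. Then some embedding $X\to Y$ agrees with $f$ on $X_0$.
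\end{corollary}

\begin{proof}
Let $\theta$ be an embedding homotopic to $f$. Applied to $X_0$, Theorem~\ref{thm:main}(2) gives an automorphism $\alpha$ with $\alpha\theta|_{X_0}=f|_{X_0}$. The required embedding is $\alpha\theta$.
\end{proof}

Over $\Z^d$, a fixed periodic grid can take the place of aperiodicity.

\begin{theorem}\label{thm:periodic}
Let $Y$ be a strongly irreducible $\Z^d$ SFT, and let $X$ be any $\Z^d$ subshift with $h(X)<h(Y)$. If $\phi,\psi:X\to Y$ are homotopic embeddings, then $\psi=\alpha\phi$ for a homeomorphism $\alpha$ of $Y$ which commutes with the action of $n\Z^d$ for some $n\geq1$.
\end{theorem}

\begin{proof}
A $\Z^d$ subshift of positive entropy is faithful. Repeat the proof of Theorem~\ref{thm:main}(2), allowing all local rules to depend periodically on the site. The maps given by such rules are exactly the continuous maps commuting with some $n\Z^d$. They are closed under composition, and the decoder $\Delta$ of an isotopy of this kind can again be taken of this kind.

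Aperiodicity was used only through Lemma~\ref{lem:color} and Theorem~\ref{thm:tiling}. In place of the former, color each site by its residue modulo a large integer. In place of the latter, use a fixed periodic partition into large cubes of odd side length, with $T_c$ the whole cube centered at $c$. Then (S1)--(S3) hold and $R$ is empty, so Step 2 of Theorem~\ref{thm:write} needs no injection $\iota$.

The image of a homotopy produced by Lemma~\ref{lem:slow} is now invariant only under some $n\Z^d$. The union of its finitely many translates is a subshift with the same entropy bound, and we use these unions to form $Z$. All other steps are unchanged.
\end{proof}

\subsection{Knotted subshifts}

Let $G=\Z^d$ with $d\geq2$, with standard basis $e_1,\dots,e_d$. In this subsection, $Y$ is the SFT of all $\omega:\Z^d\to(\Z/2)^d$ satisfying
\[
\omega_j(v)+\omega_k(v+e_j)=\omega_k(v)+\omega_j(v+e_k)\qquad\text{for all }v,j,k.
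\]
The map $\partial:(\Z/2)^{\Z^d}\to Y$ given by $(\partial u)_j(v)=u(v+e_j)-u(v)$ is onto and two-to-one. Hence $Y$ is strongly irreducible, has entropy $\log2$, and is faithful. Its fixed points are the constant configurations $\chi\in(\Z/2)^d$.

A homomorphism $X\to Y$ is the same thing as a continuous $\Z/2$-valued cocycle on $X$, an invariant studied for multidimensional shifts by Schmidt \cite{Sch}. Two homomorphisms are \emph{cohomologous} if their difference is $\partial b$ for some homomorphism $b:X\to(\Z/2)^{\Z^d}$.

\begin{lemma}\label{lem:cohomology}
If $X$ is strongly aperiodic, then two homomorphisms $X\to Y$ are homotopic if and only if they are cohomologous.
\end{lemma}

\begin{proof}
A homotopy from $f$ to $f+\partial b$ is given by $(t,x)\mapsto f(x)+\partial(t\cdot b(x))$, where the product is taken sitewise.

Conversely, let $H$ be a homotopy with symmetric memory set $E$. Take $\kappa$ from Lemma~\ref{lem:color} with $L=E$, and define $t_j(x)$ as in the proof of Theorem~\ref{thm:isotopy}. For a site $c$ of color $j$, put
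\[
\omega_c=H(t_{j-1}(x)+1_{\{c\}},x)-H(t_{j-1}(x),x)\in Y.
\]
This configuration is supported in $E+c$. Each translate of $E$ contains at most one site of each color, so telescoping over the colors gives
\[
H(\one,x)-H(\zero,x)=\sum_c\omega_c.
\]
Since $d\geq2$, the complement of a cube is connected. Hence $\omega_c=\partial u_c$ for a unique finitely supported $u_c$. The translate of $u_c$ by $-c$ is a locally constant function of $\sigma^cx$. So $b(x)=\sum_cu_c$ is a locally finite sum and defines a homomorphism, and $\partial b$ is the difference of the endpoints of $H$.
\end{proof}

Fix an irrational $\lambda\in(0,1)$. Let $\Sigma$ be the Sturmian subshift generated by
\[
s(n)=\lfloor(n+1)\lambda+\tfrac12\rfloor-\lfloor n\lambda+\tfrac12\rfloor.
\]
Let $X$ consist of the configurations $x(v)=(s^1(v_1),\dots,s^d(v_d))$ with $s^1,\dots,s^d\in\Sigma$. This $\Z^d$ subshift is minimal and strongly aperiodic, and it has zero entropy.

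\begin{theorem}\label{thm:knot}
There are embeddings $\phi,\psi:X\to Y$ such that no automorphism of $Y$ maps $\phi(X)$ onto $\psi(X)$.
\end{theorem}

\begin{proof}
Define $f:X\to Y$ by $f(x)(v)=(s^1(v_1),0,\dots,0)$. We claim that $f$ is not cohomologous to any constant map $\chi$. Suppose that it is. Fixing $s^2,\dots,s^d$, we obtain a continuous function $b:\Sigma\to\Z/2$ with
\[
s'(0)+\chi_1=b(\sigma s')-b(s')\qquad\text{for all }s'\in\Sigma.
\]
Let $p_k/q_k$ be the continued fraction convergents of $\lambda$. We have $q_k\lambda-p_k\to0$, and $n\lambda+\frac12$ is never an integer, so $\sigma^{q_k}s\to s$. Moreover $s(0)+\dots+s(q_k-1)=p_k$ for large $k$. Summing the displayed equation along the orbit of $s$ shows that $p_k\equiv\chi_1q_k\pmod2$ for all large $k$. This contradicts $p_kq_{k+1}-p_{k+1}q_k=\pm1$ and proves the claim.

By Theorem~\ref{thm:main}(1), there are embeddings $\phi$ and $\psi$ homotopic to the zero map and to $f$, respectively. Suppose that $\alpha\in\Aut(Y)$ maps $\phi(X)$ onto $\psi(X)$. Then $\psi=\alpha\phi\gamma$ for some $\gamma\in\Aut(X)$. So $\psi$, and hence $f$, is homotopic to the constant map whose value is the fixed point $\alpha(0)$. By Lemma~\ref{lem:cohomology}, this contradicts the claim.
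\end{proof}

\section{Discussion}

What happens for subsystems with periodic points? Theorem~\ref{thm:periodic} extends every conjugacy between subsystems of a contractible $\Z^d$ SFT, but only to an automorphism of a finite-index subaction. We have not determined when the extension can be chosen to commute with all of $\Z^d$. For $d\geq2$, the points with a given period may form an infinite subsystem, so a full analogue of \cite{BK} would presumably require an induction on dimension.

Can amenability be dropped? The proof of Theorem~\ref{thm:isotopy} works over every countable group. Theorem~\ref{thm:write}, however, needs each tile to have room for the data on its own boundary. We do not know whether every conjugacy between strongly aperiodic subsystems of a full shift over a nonabelian free group extends.

\end{document}
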